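\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\st}{\mathrm{st}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Z}{\mathbb{Z}}

\title[The coherence of higher walks]{A short proof of the coherence of higher walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Bergfalk's theorem that the fiber maps of the higher walks function $\rho_2^n$ are $n$-coherent. The recursion defining $\rho_2^n$ says that its coboundary equals $1$ on every step of a walk, and coherence follows from this by induction on an explicit rank. The argument settles the square-like case of the theorem in every dimension, under a hypothesis implied both by Bergfalk's and by that of Lambie-Hanson and Marun. It also shows that for even $n$ the fiber maps of $\rho_2^n$ are always trivial, which answers a question of Bergfalk. We close with a short proof that the companion function $r_2^n$ is nontrivially coherent on $\omega_n$.
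\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A great deal of the combinatorics of $\omega_1$ can be read off from Todorcevic's walks on ordinals \cite{pairs,walks}, and much of it rests on one phenomenon, coherence. For the function $\rho_2$, which counts the steps of a walk, the mechanism has two parts. Given countable ordinals $\alpha\leq\beta<\gamma$ with $\alpha$ a limit,
\begin{enumerate}
\item the walks from $\beta$ and from $\gamma$ to any large enough $\xi<\alpha$ both pass through $\alpha$, and
\item they agree from then on, so that their remaining steps cancel in the difference $\rho_2(\xi,\gamma)-\rho_2(\xi,\beta)$.
\end{enumerate}
Bergfalk's \emph{higher walks} \cite{TFOA,HW} replace these paths by signed $n$-branching trees, and $\rho_2$ by a signed count $\rho_2^n$. Our subject is the central theorem about them, \cite[Thm.~7.2]{HW}: the fiber maps of $\rho_2^n$ are $n$-coherent on $\omega_n$ and, for $n\leq 2$, on larger ordinals under a square-like hypothesis.

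The original proof follows the classical pattern. After the trees are shown to be finite, a lower trace is used to show that the trees with target near $\alpha$ end-extend those with target $\alpha$. The leaves of $n+1$ such trees are then shown to form a cycle and, by a study of minimal subcycles, to cancel in pairs \cite[Thm.~5.4, Lems.~7.6, 7.7, 7.10, 7.12]{HW}. Under the square-like hypothesis end-extension can fail, and a further case analysis is needed.

Two principles allow us to do without the lower trace, the end-extensions and the pairing.
\begin{enumerate}
\item The definition of $\rho_2^n$ is best read as a statement about its coboundary $f$, namely that $f=1$ on every step.
\item Every tuple at which an $(n+1)$-dimensional walk stops is a step of an $n$-dimensional walk.
\end{enumerate}
Being a cocycle, $f$ can therefore be computed along a single walk of the next dimension. On $\omega_n$ the clubs which that walk compares with its target are all finite, and local constancy follows. In the square-like case we first cone off to a point just below $\alpha$ and then argue in the same way.

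Several earlier works inform this approach. Higher coherence, and its cohomological meaning, come from Bergfalk and Lambie-Hanson \cite{CoO}. The simplicial view of higher walks is Bergfalk's. His proof \cite{TFOA} of Mitchell's theorem \cite{Mitchell} derives bases for groups of boundaries from compounded $C$-sequences, and our first induction is a relative of the spanning half of that result; the fact that a step preserves boundaries is \cite[Lem.~7.10]{HW}. Lambie-Hanson and Marun \cite[Thm.~B]{LM} were the first to obtain coherence above $\omega_n$ for all $n$, which they did for an enrichment of $\rho_2^n$. We borrow their set $X(\mathcal C)$ and recover their result for $\rho_2^n$, but do not treat the enrichment. Pairing simplices with faces and inducting along the resulting flow is the idea of Brown's collapsing schemes \cite{Brown} and of Forman's discrete Morse theory \cite{Forman}. None of these works' results is assumed below.

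\section{The plan of the paper}

Section \ref{sect:basics} recalls the definition of higher walks and proves two lemmas about single steps. Section \ref{sect:coherence} states and proves the coherence theorem, and a reader interested only in that theorem may stop at the end of its proof. Section \ref{subsect:parity} then computes the coboundary of $\rho_2^n$ exactly. Section \ref{sect:nontriviality} applies the same lemmas to the nontriviality theorem of \cite{HW}, and Section \ref{sect:conclusion} records a remaining question.

\subsection{Notational conventions}

The letters $s,t,u,v$ denote finite sets of ordinals. We list $t$ in increasing order as $t_0,t_1,\dots$, call the sets $t^i=t\setminus\{t_i\}$ its \emph{faces}, and put
\[\partial t=\sum_{i<|t|}(-1)^it^i.\]
Functions of finite sets are extended linearly to formal sums, and $\partial\partial=0$ as usual. As an ordinal is the set of its predecessors, $C\setminus\xi=\{\gamma\in C\mid\gamma\geq\xi\}$. A subset $C$ of $D$ is \emph{cofinal} if each member of $D$ is less than or equal to some member of $C$. When a limit ordinal $\alpha$ is fixed, \emph{eventually} means \emph{for all sufficiently large $\xi<\alpha$}.

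\section{The basic form of higher walks}
\label{sect:basics}

The definitions in this section are those of \cite[\S\S4--6]{HW}. We write the first coordinate of an input, which never changes during a walk, separately as the \emph{target} $\xi$.

\subsection{Higher $C$-sequences and their steps}

\begin{definition}
An \emph{order-$n$ $C$-sequence} $\mathcal C$ on an ordinal $\varepsilon$ consists of \emph{indices} $s$ and sets $C_s$, generated as follows. The empty set is an index, and $C_\varnothing=\varepsilon$. If $s$ is an index with $|s|<n$ and $\beta\in C_s$, then $\{\beta\}\cup s$ is an index, and $C_{\{\beta\}\cup s}$ is a closed cofinal subset of $C_s\cap\beta$. If this subset always has ordertype $\mathrm{cf}(C_s\cap\beta)$, then $\mathcal C$ is \emph{ordertype-minimal}. We write $C_\beta$ for $C_{\{\beta\}}$.
\end{definition}

Fix $n>0$ and such a $\mathcal C$. Extend it to order $n+1$ in any way, for example by letting $C_{\{\beta\}\cup s}=C_s\cap\beta$ when $|s|=n$. The extension has no effect on what the following definitions say about sets of size $n$.

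\begin{definition}
Let $s\in[\varepsilon\setminus\xi]^k$, where $1\leq k\leq n+1$. The \emph{tail} of $s$ is its longest final segment $\tau(s)=\{s_j,\dots,s_{k-1}\}$ which is an index. Reading $s_{-1}$ as $\xi$, call $s$ \emph{$\xi$-terminal} if $C_{\tau(s)}\setminus s_{j-1}$ is empty. Otherwise the \emph{step} from $s$ towards $\xi$ is
\[\st_\xi(s)=s\cup\{\beta\},\qquad\text{where }\beta=\min(C_{\tau(s)}\setminus s_{j-1}).\]
\end{definition}

Here $\xi\leq\beta<s_j$, and if $j>0$ then $s_{j-1}<\beta$ by the maximality of the tail. So $\st_\xi(s)$ is a $(k+1)$-element subset of $\varepsilon\setminus\xi$ whose $j^{\mathrm{th}}$ face is $s$. Define the \emph{rank} of $s$ to be its tail, read downwards and padded to length $k$:
\[(s_{k-1},\dots,s_j,\varepsilon,\dots,\varepsilon).\]
The ranks of $k$-element sets are well-ordered lexicographically.

\begin{lemma}
\label{lem:rank}
Every face of $\st_\xi(s)$ other than $s$ has smaller rank than $s$.
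\end{lemma}

\begin{proof}
Suppose the face omits $s_i$. If $i<j$, then the face ends with the index $\{\beta\}\cup\tau(s)$, so its rank begins $(s_{k-1},\dots,s_j,\beta)$, and $\beta<\varepsilon$. If $i\geq j$, let $\zeta$ be the predecessor of $s_i$ in $\st_\xi(s)$. Then $\zeta\in C_{\{s_i,\dots,s_{k-1}\}}\subseteq C_{\{s_{i+1},\dots,s_{k-1}\}}$, so the rank of the face begins $(s_{k-1},\dots,s_{i+1},\zeta)$, and $\zeta<s_i$.
\end{proof}

\begin{lemma}
\label{lem:terminal}
Every $\xi$-terminal $t\in[\varepsilon\setminus\xi]^{n+1}$ is the step towards $\xi$ from one of its faces.
\end{lemma}

\begin{proof}
Let $t_j=\min\tau(t)$ and $u=\tau(t)\setminus\{t_j\}$. The set $C_{\tau(t)}$ lies below $t_{j-1}$ and is cofinal in $C_u\cap t_j$. Hence $C_u$ misses $[t_{j-1},t_j)$, and it contains $t_j$. It follows that $\tau(t^j)=u$ and $\min(C_u\setminus t_{j-1})=t_j$, that is, $t=\st_\xi(t^j)$.
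\end{proof}

\subsection{The function $\rho_2^n$}

\begin{definition}
\label{def:walk}
The \emph{walk} from $s\in[\varepsilon\setminus\xi]^k$ to $\xi$ is the following tree of signed sets. Its root is $+s$. A node $\pm u$ is a leaf if $u$ is $\xi$-terminal. Otherwise let $t=\st_\xi(u)$ and $u=t^j$; the node then has \emph{output sign} $\pm(-1)^j$ and has the $k$ children $\pm(-1)^{i+j+1}t^i$, for $i\neq j$. The sum of all the output signs is $\rho_2^k(\xi,s)$.
\end{definition}

This is the tree of inputs of $\mathrm{Tr}_k(+,\xi,s)$ in \cite{HW}. It is finite by Lemma \ref{lem:rank} and induction on rank.

\begin{example}
For $k=1$ and $\xi<\gamma$, the only child of $\{\gamma\}$ is $\{\min(C_\gamma\setminus\xi)\}$, and all signs are positive. Thus $\rho_2^1$ is the classical $\rho_2$.
\end{example}

Write $\rho_\xi(s)=\rho_2^n(\xi,s)$. This is $0$ if $s$ is $\xi$-terminal. Otherwise, with $t=\st_\xi(s)$ and $s=t^j$, we have $\rho_\xi(s)=(-1)^j-\sum_{i\neq j}(-1)^{i+j}\rho_\xi(t^i)$. Multiplying by $(-1)^j$ and rearranging gives
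\begin{equation}
\label{eq:recursion}
\rho_\xi(\partial\,\st_\xi(s))=1.
\end{equation}
The proof of coherence uses nothing about the trees beyond this equation.

\section{Coherence}
\label{sect:coherence}

\begin{definition}
Suppose that $\varphi_\xi(s)$ is an element of an abelian group $A$ for each $s\in[\varepsilon]^n$ and $\xi<\min s$. The family of \emph{fiber maps} $\xi\mapsto\varphi_\xi(s)$ is \emph{$n$-coherent} modulo a given class of functions if, for every $t\in[\varepsilon]^{n+1}$, the function $\xi\mapsto\varphi_\xi(\partial t)$ on $\min t$ belongs to that class. It is \emph{trivial} modulo the class if there is a similar family $\psi$, indexed by $[\varepsilon]^{n-1}$, such that each function $\xi\mapsto\varphi_\xi(s)-\psi_\xi(\partial s)$ belongs to it. Here $\min\varnothing=\varepsilon$.
\end{definition}

Say that $s$ \emph{accumulates} at a limit ordinal $\alpha$ if $s$ is an index and $\sup(C_s\cap\alpha)=\alpha$. As in \cite{LM}, let $X(\mathcal C)$ be the set of limit ordinals $\alpha$ such that $\alpha\in C_s$ for some $s$ of size $n$ which accumulates at $\alpha$.

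\begin{theorem}
\label{thm:main}
Let $n>0$ and let $\mathcal C$ be an order-$n$ $C$-sequence on $\varepsilon$. The fiber maps of $\rho_2^n$ are $n$-coherent modulo locally constant functions if either
\begin{enumerate}
\item $\varepsilon=\omega_n$ and $\mathcal C$ is ordertype-minimal, or
\item $\otp(C_s)\leq\omega$ for every index $s$ of size $n$.
\end{enumerate}
Suppose instead that
\begin{enumerate}
\setcounter{enumi}{2}
\item $C_s\cap\alpha=C_\alpha$ whenever $\alpha\in X(\mathcal C)$ and $s\in[\varepsilon]^n$ accumulates at $\alpha$.
\end{enumerate}
Then for each $t\in[\varepsilon]^{n+1}$ the function $\sum_{i\leq n}(-1)^i\rho_2^n(\,\cdot\,,t^i)$ is eventually constant below every limit $\alpha\leq\min t$. In particular, the fiber maps are $n$-coherent modulo bounded functions.
\end{theorem}

The last part of \cite[Thm.~7.2]{HW} assumes that $n\leq2$ and that the equation in (3) holds whether or not $\alpha\in X(\mathcal C)$. The coherent sequences of \cite[Def.~3.1]{LM} satisfy (3) together with a condition on shorter indices.

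\begin{proof}
For $t\in[\varepsilon\setminus\xi]^{n+1}$ put $f_\xi(t)=\rho_\xi(\partial t)$. By (\ref{eq:recursion}), Lemma \ref{lem:terminal} and $\partial\partial=0$,
\begin{itemize}
\item[(A)] $f_\xi$ equals $1$ on steps towards $\xi$ and on $\xi$-terminal sets, and $f_\xi\circ\partial=0$.
\end{itemize}
Fix a limit $\alpha<\varepsilon$. The target $\xi$ enters into the definition of a step from $s$ only if $s$ is an index, and then only through $C_s\setminus\xi$. Hence
\begin{itemize}
\item[(B)] if $s\subseteq\varepsilon\setminus\alpha$ has size $n$ or $n+1$ and does not accumulate at $\alpha$, then either $s$ is $\alpha$-terminal and eventually $\xi$-terminal, or eventually $\st_\xi(s)=\st_\alpha(s)$.
\end{itemize}

\begin{sloppypar}
\underline{Case 1}: $\alpha\notin X(\mathcal C)$. We show that eventually $f_\xi(t)=f_\alpha(t)$, by induction on the rank of $t\in[\varepsilon\setminus\alpha]^{n+1}$.
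\end{sloppypar}

No such $t$ accumulates at $\alpha$. Otherwise $t^0$ would too, and since $C_{t^0}$ is closed and contains $t_0\geq\alpha$, we would have $\alpha\in X(\mathcal C)$. So (B) applies to $t$. If $t$ is $\alpha$-terminal, then eventually $f_\xi(t)=1=f_\alpha(t)$. If it is not, then $f_\xi-f_\alpha$ vanishes on $\partial\,\st_\alpha(t)$. By Lemma \ref{lem:rank} and induction it eventually vanishes on each face of $\st_\alpha(t)$ other than $t$, and therefore on $t$ as well.

\smallskip
\underline{Case 2}: $\alpha\in X(\mathcal C)$ and (3) holds. For $\xi<\alpha$ and $s\in[\varepsilon\setminus\alpha]^n$, let
\[\xi'=\min(C_\alpha\setminus\xi)\qquad\text{and}\qquad g_\xi(s)=f_\xi(\{\xi'\}\cup s).\]
For $t\in[\varepsilon\setminus\alpha]^{n+1}$, the equation $f_\xi(\partial(\{\xi'\}\cup t))=0$ reads $f_\xi(t)=g_\xi(\partial t)$. So $f_\xi(t)$ is eventually constant provided that each $g_\xi(s)$ is. We prove the latter by induction on the rank of $s$.
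\begin{itemize}
\item If $s$ accumulates at $\alpha$, then $\{\xi'\}\cup s=\st_\xi(s)$ by (3), so $g_\xi(s)=1$.
\item If not, and $s$ is $\alpha$-terminal, then eventually $s$ is $\xi'$-terminal by (B). In that event $\{\xi'\}\cup s$ has the same tail as $s$ and is $\xi$-terminal, so $g_\xi(s)=1$.
\item Otherwise (B) gives that eventually $g_\xi(\partial\,\st_\alpha(s))=f_\xi(\st_\xi(s))=1$. By Lemma \ref{lem:rank} and induction, $g_\xi$ is eventually constant on each face of $\st_\alpha(s)$ other than $s$, and therefore on $s$ as well.
\end{itemize}

Under (1), induction on $|s|\leq n$ gives $\otp(C_s)\leq\omega_{n-|s|}$, so (2) holds. Under (2), $X(\mathcal C)$ is empty, and Case 1 shows that each $\xi\mapsto f_\xi(t)$ is locally constant. Under (3), the two cases give eventual constancy below every limit $\alpha\leq\min t$. The function then has finite range, since otherwise it would be injective on an increasing $\omega$-sequence, and so not eventually constant below that sequence's supremum.
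\end{proof}

\subsection{Further analysis}
\label{subsect:parity}

Property (A) determines $f_\xi$ completely, with no hypothesis on $\mathcal C$ or on its extension to order $n+1$.

\begin{theorem}
\label{thm:parity}
For all $\xi$ and all $t\in[\varepsilon\setminus\xi]^{n+1}$,
\[\sum_{i\leq n}(-1)^i\rho_2^n(\xi,t^i)=
\begin{cases}
1&\text{if $n$ is even,}\\
1-\rho_2^{n+1}(\xi,t)&\text{if $n$ is odd.}
\end{cases}\]
Consequently, for every even $m>0$ and every order-$m$ $C$-sequence, the fiber maps of $\rho_2^m$ are trivial modulo constant functions.
\end{theorem}

\begin{proof}
Let $h(t)=1-f_\xi(t)$ on $[\varepsilon\setminus\xi]^{n+1}$, and extend $h$ linearly. By (A), $h(t)=0$ if $t$ is $\xi$-terminal, and otherwise
\[h(\partial\,\st_\xi(t))=\sum_{i=0}^{n+1}(-1)^i.\]
By Lemma \ref{lem:rank} these equations have only one solution. For even $n$ the sum is $0$, and the solution is $0$. For odd $n$ the sum is $1$, and the solution is $\rho_2^{n+1}(\xi,\,\cdot\,)$, by (\ref{eq:recursion}) in dimension $n+1$. Taking $n=m-1$ shows that $-\rho_2^{m-1}$ trivializes $\rho_2^m$.
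\end{proof}

For example, whatever the order-$2$ $C$-sequence,
\[\rho_2^2(\alpha,\beta,\gamma)=1+\rho_2(\alpha,\beta)-\rho_2(\alpha,\gamma)\qquad(\alpha\leq\beta<\gamma).\]
Part of \cite[Question 11.3]{HW} asks when the fiber maps of $\rho_2^2$ are nontrivial. Modulo locally constant or bounded functions, they never are.

\section{Nontriviality}
\label{sect:nontriviality}

To obtain nontrivial families, Bergfalk records more of a walk than its signs. Throughout this section $\varepsilon=\omega_n$ and $\mathcal C$ is ordertype-minimal.

For a nonterminal node of a walk to $\beta$ from $s\in[\omega_n\setminus\beta]^n$, the \emph{lower trace} is the largest value of $\sup(C_u\cap\beta)$ over the indices $u$ on the branch from the root to that node, inclusive, or $0$ if there are none. It is less than $\beta$ when $\beta>0$, since each such $C_u$ has ordertype at most $\omega$ and is not contained in $\beta$. Following \cite[Def.~7.13]{HW}, let
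\[r_\xi(s)=r_2^n(\xi,s)=\sum_{\xi<\beta<\min s}\ \sum\pm\lfloor\beta,u\rfloor,\]
where the inner sum is over the nonterminal nodes $\pm u$ with lower trace $\xi$ in the walk from $s$ to $\beta$, and the $\lfloor\beta,u\rfloor$ are formal generators.

One point requires care. The outer sum can be infinite, as it is when $n=1$ and an infinite gap of $C_s$ follows $\xi\in C_s$. We therefore regard $r_\xi(s)$ as an element of the product $P$ of copies of $\Z$, one for each generator. Let $\bar r_\xi(s)$ be the part of the sum in which $u$ is an index and $\beta\in C_u$; for $n=1$ this retains the last step of each walk. The following gives \cite[Thm.~9.2]{HW} for either function.

\begin{theorem}
\label{thm:nontrivial}
Each $\bar r_\xi(s)$ is a finite sum. The fiber maps of $r$, and those of $\bar r$, are $n$-coherent and nontrivial modulo finitely supported functions, even if trivializations may take values in $P$.
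\end{theorem}

For nontriviality we run the proof of Kuratowski's free set theorem \cite{Kur} inside $\mathcal C$.

\begin{lemma}
\label{lem:free}
For every $F:[\omega_n]^n\to[\omega_n]^{<\omega}$ there is an index $t$ of size $n+1$ such that $t_i\notin F(t^i)$ for all $i\leq n$.
\end{lemma}

\begin{proof}
Choose $t_n,\dots,t_0$ in turn. Suppose that $u=\{t_{k+1},\dots,t_n\}$ is an index with $\otp(C_u)=\omega_k$, as holds for $k=n$. If $k>0$, a closure argument in the regular cardinal $\omega_k$ gives a $t_k\in C_u$ such that $Y=C_u\cap t_k$ has cofinality $\omega_{k-1}$ and $F(v\cup u)\cap C_u\subseteq Y$ for all $v\in[Y]^k$. Then $\otp(C_{\{t_k\}\cup u})=\omega_{k-1}$, and as all later choices lie in $Y$, we will have $t_k\notin F(t^k)$. If $k=0$, take any $t_0\in C_u\setminus F(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nontrivial}]
Suppose that a nonterminal node of the walk from $s$ to $\beta$ has lower trace $\xi<\beta$. Then $C_u$ misses $(\xi,\beta)$ for each index $u$ on its branch. Hence
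\begin{itemize}
\item[(C)] for each $\alpha\in(\xi,\beta]$, the same node occurs in the walk from $s$ to $\alpha$, with the same step and the same lower trace.
\end{itemize}
In particular, if $\lfloor\beta,u\rfloor$ occurs in $\bar r_\xi(s)$, then $\{\beta\}\cup u$ is one of the finitely many steps of the walk from $s$ to $\xi+1$. This proves the first assertion.

For coherence it is enough to treat $r$, and to show for each limit $\alpha$ and each $t\in[\omega_n\setminus\alpha]^{n+1}$ that eventually $r_\xi(\partial t)=0$. Induction on rank, using $\partial\partial\,\st_\alpha(t)=0$ as in Case 1 above, reduces this to $\alpha$-terminal $t$. By Lemma \ref{lem:terminal} we may thus assume that $t=\st_\alpha(s)$. Let $\xi<\alpha$ exceed all lower traces in the walks to $\alpha$ from the faces of $t$. By (C), no $\beta\geq\alpha$ contributes to any $r_\xi(t^i)$. If $\xi<\beta<\alpha$, then $\st_\beta(s)=t$, and the root of the walk from $s$ to $\beta$ has lower trace below $\xi$. The nodes of lower trace $\xi$ in that walk are therefore exactly those in the walks to $\beta$ from the other faces of $t$. By the sign rule of Definition \ref{def:walk}, they cancel in $r_\xi(\partial t)$.

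For nontriviality, let $V$ be the $\Z/2$-vector space with basis the generators $\lfloor\beta,u\rfloor$ for which $u$ is an index and $\beta\in C_u$. Define a homomorphism $p:P\to V$ by discarding all other coordinates, reducing mod $2$, and applying a linear retraction of the resulting product onto its subspace $V$. Both $p(r_\xi(s))$ and $p(\bar r_\xi(s))$ equal $\bar r_\xi(s)$ mod $2$. So a trivialization of either family gives a $V$-valued $\psi$ such that, for each $s$,
\[e_\xi(s)=p(r_\xi(s))-\psi_\xi(\partial s)\]
is nonzero for only finitely many $\xi<\min s$. Let $F(s)$ consist of $0$ and the finitely many ordinals appearing in the generators of these $e_\xi(s)$. Take $t$ as in Lemma \ref{lem:free}. Then $t_0>0$, so $\xi=\sup(C_{t^0}\cap t_0)$ is less than $t_0$.

Since $t_i\notin F(t^i)$, the generator $\lfloor t_0,t^0\rfloor$ occurs in no $e_\xi(t^i)$, and hence not in $e_\xi(\partial t)=p(r_\xi(\partial t))$. But it occurs exactly once in $r_\xi(t^0)$: the root of the walk from $t^0$ to $t_0$ contributes it, and all other nodes have smaller rank. It does not occur in $r_\xi(t^i)$ for $i>0$, because then $\min t^i=t_0$. Its coefficient in $p(r_\xi(\partial t))$ is therefore $1$, a contradiction.
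\end{proof}

\section{Conclusion}
\label{sect:conclusion}

The proof of Theorem \ref{thm:nontrivial} needs a coefficient group of size $\aleph_n$, and says nothing about the question, emphasized in \cite{HW}, of whether $\mathrm H^n(\omega_n;\Z)\neq0$ is a theorem of $\mathsf{ZFC}$. By Theorem \ref{thm:parity}, $\rho_2^n$ cannot witness this nonvanishing when $n$ is even. For $n=1$ it does, which leaves the following.

\begin{question}
Let $n\geq3$ be odd. Is it consistent that, for some ordertype-minimal $C$-sequence on $\omega_n$, the fiber maps of $\rho_2^n$ are nontrivial modulo locally constant functions?
\end{question}

\end{document}
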